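\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{xcolor}
\usepackage[centertableaux]{ytableau}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\yts}{\ytableaushort}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A cancellation proof of the Kronecker rule for one hook shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, simplifying work of Blasiak, showed that the Kronecker coefficient $g_{\lambda\mu\nu}$ with $\mu$ a hook counts certain colored tableaux whose reading word is a ballot sequence. We derive this rule from the Jacobi--Trudi and Pieri formulas by a single cancellation, obtained by cutting a tableau along a diagonal. The proof uses neither conversion nor insertion, and it yields the Littlewood--Richardson rule instead of assuming it.
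\end{abstract}
\maketitle

\section{Introduction}

For partitions $\lambda$, $\mu$, $\nu$ of $n$, the \emph{Kronecker coefficient} $g_{\lambda\mu\nu}$ records how many copies of the irreducible $S_n$-module $V_\nu$ occur in $V_\lambda\otimes V_\mu$. No positive combinatorial formula for these numbers is known in general. With two of the partitions arbitrary, there are formulas when the third is a hook \cite{Blasiak,Hayashi,Liu} and, very recently, when it has two rows \cite{Lauda-Panova}.

The first hook rule is due to Blasiak \cite{Blasiak} and rests on Haiman's mixed insertion and conversion. Liu \cite{Liu} recast it as a ballot condition on a reading word. His proof applies the Littlewood--Richardson rule to colored tableaux in one order of the alphabet, converts them to another order through a sequence of intermediate ones, and checks that each step preserves the ballot condition. Blasiak and Liu \cite{Blasiak-Liu} later reproved and strengthened the rule using noncommutative super Schur functions. Hayashi's rule \cite{Hayashi} counts different objects and uses an insertion algorithm for pictures.

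Here we prove Liu's rule directly, working in one order and without any algorithm on tableaux. The Jacobi--Trudi formula gives a signed count of colored tableaux, and we show that the unwanted terms cancel at the first violation of the ballot condition. This strategy is borrowed from the short proofs of the Littlewood--Richardson rule in \cite{Gasharov,Remmel-Shimozono,Stembridge}; see also \cite{vanLeeuwen}. The obstacle to using it for colored tableaux is that the reading word crosses the tableau twice, once for the unbarred letters and once for the barred ones. The new idea is to check the first half of the word from its beginning and the second half from its end, in one sweep through the diagonals. A violation of either kind then leaves behind the same kind of region, which can be refilled freely.

Section 2 fixes notation and lists the standard facts that we quote. Section 3 expresses the ballot condition in terms of diagonals and carries out the cancellation (Lemma~\ref{lemma-main}). Section 4 evaluates the signed count and deduces the rule (Theorem~\ref{thm-main}).

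\section{Preliminaries}

Throughout, $\lambda$ and $\nu$ are partitions of $n\geq 1$, vectors have $n$ integer coordinates, and $\delta=(n-1,\dots,1,0)$.

\subsection{Young diagrams}
We draw diagrams in English notation. The box in row $r$ and column $s$ lies on \emph{diagonal} $s-r$, so diagonals are numbered increasingly toward the northeast. A finite set of boxes is a skew diagram exactly when it contains every path of east and south steps joining two of its boxes.

\subsection{Colored tableaux}
We use the alphabet
\[\ov 1<1<\ov 2<2<\dots<\ov n<n.\]
A \emph{colored tableau} $T$ is a filling of a skew diagram with these letters that increases weakly along rows and down columns, in which equal neighbors in a row must be unbarred and equal neighbors in a column must be barred. We write $T(x)$ for the entry in box $x$.

Let $\alpha_i(T)$ and $\beta_i(T)$ count the entries $i$ and $\ov i$, respectively. The \emph{content} of $T$ is the vector $\alpha(T)+\beta(T)$, and its \emph{total color} is the number of barred entries. Let $\CT_d(\nu)$ be the set of colored tableaux of shape $\nu$ and total color $d$, with any content. We write $T_{\geq c}$ for the part of $T$ on diagonals $c, c+1,\dots$ and $T_{<c}$ for the rest, and we apply $\alpha$ and $\beta$ to these parts as well.

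We will use the following familiar property:
\begin{equation}\label{eq-diag}
\text{two entries on the same diagonal are neither equal nor consecutive.}
\end{equation}
Indeed, let $y$ be immediately southeast of $x$, and let $p$ be the letter following $T(x)$. If $T(x)$ is barred, then $p$ is unbarred and the entry east of $x$ is at least $p$, so $T(y)>p$. If $T(x)$ is unbarred, use the entry south of $x$ instead.

\subsection{Symmetric functions}
For a vector $\gamma$, put $h_\gamma=\prod_i h_{\gamma_i}$ and $e_\gamma=\prod_i e_{\gamma_i}$, where $h_k=e_k=0$ for $k<0$. We quote three facts from \cite[Chapter I, \S\S3, 5, 7]{Macdonald}.
\begin{itemize}
\item The \emph{Jacobi--Trudi formula}: $s_\lambda=\sum_{\sigma\in S_n}\sgn(\sigma)\,h_{\lambda+\delta-\sigma\delta}$, where $(\sigma\delta)_k=\delta_{\sigma(k)}$.
\item The \emph{Pieri formulas}: $h_ks_\kappa$ (resp.\ $e_ks_\kappa$) is the sum of the $s_\rho$ for which $\rho/\kappa$ is a horizontal (resp.\ vertical) strip of $k$ boxes.
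\item The \emph{Frobenius characteristic} sends $V_\lambda$ to $s_\lambda$ and induction products to products. Writing $*$ for the image of the tensor product, we have $g_{\lambda\mu\nu}=\langle s_\nu,s_\lambda*s_\mu\rangle$.
\end{itemize}
A colored tableau is built by adding a vertical strip of $\ov1$'s, a horizontal strip of $1$'s, and so on. Hence for any skew diagram $\theta$, the Pieri formulas give
\begin{equation}\label{eq-pieri}
\#\{T \text{ of shape }\theta : \alpha(T)=\alpha,\ \beta(T)=\beta\}=\langle s_\theta,h_\alpha e_\beta\rangle .
\end{equation}
In particular, this number does not change if we permute the coordinates of $\alpha$ alone or of $\beta$ alone.

\section{Reading along diagonals}

We first restate the ballot condition in terms of the parts $T_{\geq c}$, and then use the first diagonal at which it fails to cancel terms in a signed sum.

\subsection{Reading words}
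A word in $1,\dots,n$ is a \emph{ballot sequence} if none of its prefixes has more $(i+1)$'s than $i$'s, for any $i$. The following reading word is the one in \cite{Liu}.

\begin{defn}
Let $T$ be a colored tableau. The word $u(T)$ lists the unbarred entries row by row from the top, each row from right to left. The word $v(T)$ lists the barred entries, with bars erased, column by column from the left, each column from bottom to top. The \emph{total reverse reading word} is $w(T)=u(T)v(T)$.
\end{defn}

The left tableau in Figure~\ref{fig-refill}, for example, has $u=221332233$ and $v=23243$.

That one may read by diagonals instead is known (see \cite[Remark 3.3]{Liu} and \cite[\S2]{Blasiak-Liu}). We prove the version that we need.

\begin{lemma}\label{lemma-read}
Let $T$ be a colored tableau of content $\lambda$. Then $w(T)$ is a ballot sequence if and only if $\alpha(T_{\geq c})$ and $\lambda-\beta(T_{\geq c})$ are weakly decreasing for every $c$.
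\end{lemma}
\begin{proof}
Fix $i$, and call the number of $(i+1)$'s minus the number of $i$'s the \emph{excess}. We claim that the largest excess of a prefix of $u(T)$ equals the largest excess of a part $T_{\geq c}$. Both are nonnegative, as the prefix or part may be empty.

Let $x$ be a box on diagonal $c$ containing $i+1$, and let $u_x$ be the prefix ending at $x$. The $(i+1)$'s form a horizontal strip, so $u_x$ and $T_{\geq c}$ contain the same ones. The $i$'s in $u_x$ are those in rows above $x$. Any other $i$ lies strictly west of $x$ and so is not in $T_{\geq c}$. Thus the excess of $u_x$ is at most that of $T_{\geq c}$. If it is smaller, then some $i$ lies in a row above $x$ and on a diagonal less than $c$. This $i$ is weakly northwest of the box $y$ immediately northwest of $x$, so $T(y)\geq i$, and \eqref{eq-diag} forces $T(y)=i$. The two excesses therefore agree when diagonal $c$ has no $i$. The claim follows, because the first maximum, if positive, is attained at some $u_x$, and the second, if positive, is attained at a diagonal containing $i+1$ but not $i$.

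Transposing $T$ and interchanging barred and unbarred letters turns $v$ into $u$. It also preserves \eqref{eq-diag} and the fact that just one letter lies between $i$ and $i+1$. So by the same argument, the largest excess of a prefix of $v(T)$ is the largest value of $\beta_{i+1}(T_{<c})-\beta_i(T_{<c})$. Hence $w(T)$ is a ballot sequence if and only if all of the vectors $\alpha(T_{\geq c})$ and $\alpha(T)+\beta(T_{<c})$ are weakly decreasing. The latter vector is $\lambda-\beta(T_{\geq c})$.
\end{proof}

\subsection{Cancellation}
The cancellation depends on one observation, illustrated in Figure~\ref{fig-refill}.

\begin{lemma}\label{lemma-free}
Suppose that diagonal $c$ of a colored tableau $T$ contains neither $i$ nor $\ov{i+1}$. Let $\theta$ be the set of boxes of $T_{<c}$ with entries in $I=\{\ov i,\,i,\,\ov{i+1},\,i+1\}$. Then $\theta$ is a skew diagram, and refilling it with any colored tableau with entries in $I$ turns $T$ into another colored tableau.
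\end{lemma}
\begin{proof}
Let $x\in\theta$ and $y\notin\theta$ be adjacent boxes of $T$. If $T(y)\notin I$, then $T(y)$ compares in the same way with every letter of $I$. Otherwise $y$ is on diagonal $c$, so it is east or north of $x$ and contains $\ov i$ or $i+1$. No letter of $I$ can stand west of $\ov i$ or south of $i+1$. So $y$ is either an $i+1$ east of $x$ or an $\ov i$ north of $x$, and both allow every letter of $I$ in $x$. Thus the boxes outside $\theta$ impose no condition on the refilling.

A path of east and south steps between two boxes of $\theta$ meets only letters of $I$. It could therefore leave $\theta$ only by stepping east onto an $i+1$ on diagonal $c$. From there it could only continue east and would never return. Hence $\theta$ is a skew diagram.
\end{proof}

\begin{figure}
\[
\yts{1{*(green)\ov2}22{\ov3},{*(yellow)\ov2}{*(yellow)2}{*(green)3}3,{*(yellow)2}{*(yellow)\ov3}{\ov4},{*(yellow)3}{*(yellow)3}}
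\qquad\qquad
\yts{1{*(green)\ov2}22{\ov3},{*(yellow)\ov2}{*(yellow)\ov3}{*(green)3}3,{*(yellow)\ov2}{*(yellow)\ov3}{\ov4},{*(yellow)2}{*(yellow)\ov3}}
\]
\caption{\label{fig-refill}Lemma~\ref{lemma-free} with $i=2$ and $c=1$. Diagonal $c$ is green, and two fillings of $\theta$ are shown in yellow.}
\end{figure}

\begin{defn}
For a colored tableau $T$, or a part of one, let
\[a(T)=\delta+\alpha(T),\qquad b(T)=\delta+\lambda-\beta(T).\]
The \emph{sign} $\eps(T)$ is the determinant of the $n\times n$ matrix whose $(j,k)$ entry is $1$ if $a_j(T)=b_k(T)$ and $0$ otherwise.
\end{defn}

Exchanging two coordinates of $a(T)$, or two of $b(T)$, negates the sign. Our main lemma is the following.

\begin{lemma}\label{lemma-main}
The sum of $\eps(T)$ over $\CT_d(\nu)$ is the number of $T\in\CT_d(\nu)$ of content $\lambda$ for which $w(T)$ is a ballot sequence.
\end{lemma}
\begin{proof}
Call $T$ \emph{good} if $a(T_{\geq c})$ and $b(T_{\geq c})$ are strictly decreasing for every $c$, and \emph{bad} otherwise. A good tableau has sign $1$ if $a(T)=b(T)$, that is, if its content is $\lambda$, and has sign $0$ otherwise. By Lemma~\ref{lemma-read}, the good tableaux contribute the stated number. It remains to cancel the bad ones.

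Let $T$ be bad. Take the largest $c$ for which $a(T_{\geq c})$ or $b(T_{\geq c})$ is not strictly decreasing, and then the smallest $i$ for which one of them fails to decrease from coordinate $i$ to coordinate $i+1$. No letter occurs twice on diagonal $c$, so at least one of the following holds:
\begin{enumerate}[(a)]
\item $a_i(T_{\geq c})=a_{i+1}(T_{\geq c})$, and diagonal $c$ contains $i+1$ but not $i$;
\item $b_i(T_{\geq c})=b_{i+1}(T_{\geq c})$, and diagonal $c$ contains $\ov i$ but not $\ov{i+1}$.
\end{enumerate}
In either case, \eqref{eq-diag} shows that diagonal $c$ contains neither $i$ nor $\ov{i+1}$, so Lemma~\ref{lemma-free} applies. Define the \emph{class} of $T$ to be the set of tableaux in $\CT_d(\nu)$ obtained by refilling $\theta$ as in that lemma. All of them share the part $T_{\geq c}$, so they are bad and have the same $c$, $i$, and $\theta$. The classes therefore partition the bad tableaux.

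Let $U$ denote the filling of $\theta$; it accounts for all letters of $I$ outside $T_{\geq c}$. If (a) holds, then by \eqref{eq-pieri} there is a permutation of the class that exchanges $\alpha_i(U)$ with $\alpha_{i+1}(U)$ and preserves $\beta(U)$. By the equality in (a), it exchanges $a_i$ with $a_{i+1}$, and it fixes $b$ and the other coordinates of $a$. If (b) holds, we instead exchange $\beta_i(U)$ with $\beta_{i+1}(U)$ and preserve $\alpha(U)$, which exchanges $b_i$ with $b_{i+1}$. Either way every sign is negated, so the signs in the class sum to zero.
\end{proof}

\begin{rmk}
For $\lambda=\nu=(2,2)$ and $d=2$, four tableaux have nonzero sign:
\[
\begin{array}{c@{\qquad}c@{\qquad\qquad}c@{\qquad}c}
\yts{{\ov1}1,{*(yellow)\ov1}2}&\yts{{\ov1}1,{*(yellow)\ov2}2}&\yts{{\ov1}{\ov2},{*(yellow)1}2}&\yts{{\ov1}{\ov2},{*(yellow)2}2}\\\\
-1&+1&+1&-1
\end{array}
\]
All four are bad, with $c=0$, $i=1$, and $\theta$ the yellow box. The first two form a class of type (b), and the last two form a class of type (a).
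\end{rmk}

\section{Kronecker coefficients}

Let $0\leq d\leq n-1$, and write $\mu(d)$ for the hook $(n-d,1^d)$. Terms indexed by $\mu(-1)$ are understood to be zero, so that the Pieri formula gives $h_{n-d}e_d=s_{\mu(d)}+s_{\mu(d-1)}$. A standard computation identifies the signed sum in Lemma~\ref{lemma-main}.

\begin{prop}\label{prop-sum}
The sum of $\eps(T)$ over $\CT_d(\nu)$ equals $g_{\lambda\mu(d)\nu}+g_{\lambda\mu(d-1)\nu}$.
\end{prop}
\begin{proof}
The $S_m$-module $\bigwedge^k\mathbb C^m$ is induced from the product of the trivial representation of $S_{m-k}$ and the sign representation of $S_k$, so its characteristic is $h_{m-k}e_k$. Tensoring with the permutation module of characteristic $h_\gamma$ amounts to restricting to $S_{\gamma_1}\times\dots\times S_{\gamma_n}$ and inducing back. The restriction of $\bigwedge^d\mathbb C^n$ is $\bigoplus_{\beta}\bigotimes_k\bigwedge^{\beta_k}\mathbb C^{\gamma_k}$, where $\beta$ runs over nonnegative vectors with sum $d$. Therefore
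\[h_\gamma*(h_{n-d}e_d)=\sum_{\beta}h_{\gamma-\beta}\,e_\beta\]
for every $\gamma$ with sum $n$, both sides being zero if $\gamma$ has a negative coordinate. By the Jacobi--Trudi formula,
\[
g_{\lambda\mu(d)\nu}+g_{\lambda\mu(d-1)\nu}
=\langle s_\nu,\,s_\lambda*(h_{n-d}e_d)\rangle
=\sum_{\sigma\in S_n}\sgn(\sigma)\sum_{\beta}\langle s_\nu,\,h_{\lambda+\delta-\sigma\delta-\beta}\,e_\beta\rangle .
\]
Reorder the factors of $h_{\lambda+\delta-\sigma\delta-\beta}$ by $\sigma$ and apply \eqref{eq-pieri}. The inner sum then counts the $T\in\CT_d(\nu)$ such that
\[\alpha_{\sigma(k)}(T)=\lambda_k+\delta_k-\delta_{\sigma(k)}-\beta_k(T)\quad\text{for all }k,\]
that is, $a_{\sigma(k)}(T)=b_k(T)$ for all $k$. The total contribution of $T$ is thus the expansion of the determinant $\eps(T)$.
\end{proof}

We can now prove the rule \cite[Theorem 4.2]{Liu}. The last step, which separates the two Kronecker coefficients, is the same as in \cite{Blasiak,Liu}.

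\begin{thm}\label{thm-main}
For all partitions $\lambda,\nu$ of $n$ and all $0\leq d\leq n-1$, the Kronecker coefficient $g_{\lambda\mu(d)\nu}$ counts the colored tableaux $T$ in the order $\ov1<1<\dots<\ov n<n$ that have shape $\nu$, content $\lambda$, total color $d$, a ballot sequence as their word $w(T)$, and an unbarred southwest corner.
\end{thm}
\begin{proof}
Let $N_d$ be the number of these tableaux, and put $N_{-1}=0$. Since $\ov i$ and $i$ are consecutive, adding or erasing a bar in the southwest corner keeps a tableau colored. It also preserves $w(T)$, because the corner supplies the last letter of $u(T)$ when unbarred and the first letter of $v(T)$ when barred. So $N_{d-1}$ counts the tableaux that satisfy the other conditions but have a barred corner. Lemma~\ref{lemma-main} and Proposition~\ref{prop-sum} now give
\[N_d+N_{d-1}=g_{\lambda\mu(d)\nu}+g_{\lambda\mu(d-1)\nu},\]
and induction on $d$ shows that $N_d=g_{\lambda\mu(d)\nu}$.
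\end{proof}

\begin{rmk}
The proof applies unchanged when $\nu$ is a skew diagram with $n$ boxes, if $g_{\lambda\mu\nu}$ is read as $\langle s_\nu,s_\lambda*s_\mu\rangle$ and the southwest corner is the first box of the bottom row. (Blasiak's rule also extends to skew shapes \cite[Corollary 5.5]{Blasiak}.) The case $d=0$ is then the Littlewood--Richardson rule.
\end{rmk}

\end{document}
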